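\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ball}{Ball}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\overset{\mathrm p}{\longrightarrow}}
\newcommand{\dto}{\overset{\mathrm d}{\longrightarrow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\title[Second-order asymptotics for successive shortest paths]
{Second-order asymptotics for successive shortest paths\\ in randomly weighted complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

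\begin{document}

\begin{abstract}
Give the edges of $K_n$ independent $U(0,1)$ weights, and repeatedly remove the edges of the cheapest path between two fixed vertices $s$ and $t$. Gerke, Mezei and Sorkin proved that the $k$th path costs $(1+o(1))(2k+\ln n)/n$. We find the amount by which this cost exceeds the combined weight of the $k$th cheapest edges at $s$ and $t$. The excess is asymptotic to $\ln n/n$ if and only if $k=o(n/\ln n)$. When $\tau=k\ln n/n\to\infty$ it is larger by a factor $(2+o(1))\tau/\ln^2\tau$, and for the last path it is $(2+o(1))(\ln n/\ln\ln n)^2/n$. With the edge $st$ set aside, the upper bound holds for every weight distribution with density $1$ at $0$, and the asymptotics hold if the density is also bounded. We obtain limit laws for the $k$th cost, and prove the conjecture of Gerke, Mezei and Sorkin on the Poisson multigraph, with no upper limit on $k$.
\end{abstract}

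\maketitle

\section{Introduction}

Give the edges of $K_n$ i.i.d.\ weights and fix two vertices $s$ and $t$. Take the cheapest $s$--$t$ path $P_1$, remove its edges, take the cheapest $s$--$t$ path $P_2$ in what is left, and continue for as long as possible. Write $X_k$ for the cost of $P_k$. For $U(0,1)$ weights Janson \cite{Jan} proved that $nX_1/\ln n\pto1$, and Gerke, Mezei and Sorkin \cite{GMS} proved that
\begin{equation}\label{eq:GMS}
\max_{k\le n-1}\left|\frac{X_k}{2k/n+\ln n/n}-1\right|\pto0 .
\end{equation}
Let $W^s_{(k)}$ and $W^t_{(k)}$ be the $k$th smallest edge weights at $s$ and at $t$. The picture behind \eqref{eq:GMS} is that $P_k$ pays $W^s_{(k)}+W^t_{(k)}$ for its two end edges and about $\ln n/n$ for the part between them. Once $k\gg\ln n$, however, \eqref{eq:GMS} sees only the end edges. We study the remainder
\[
\Gamma_k:=n\bigl(X_k-W^s_{(k)}-W^t_{(k)}\bigr).
\]
Put
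\[
\tau_k:=\frac{k\ln n}{n},\qquad g(x):=\frac{2x}{\ln^2(e+x)},\qquad \mu_k:=g(\tau_k)\ln n .
\]
As usual, w.h.p.\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{Tmain}
Let the weights be i.i.d.\ $U(0,1)$. For every $\eps>0$ there is a constant $C$ such that w.h.p., simultaneously for all $k\le n-1$,
\begin{equation}\label{eq:main}
|\Gamma_k-\mu_k|\le\eps\mu_k+C\ln n .
\end{equation}
Moreover, for any sequence $k=k(n)\le n-1$:
\begin{enumerate}[\upshape(i)]
\item if $\tau_k\to0$, then $\Gamma_k/\ln n\pto1$;
\item if $\tau_k\to\tau\in(0,\infty)$, then w.h.p.\ $1+c_\tau\le\Gamma_k/\ln n\le C_\tau$, for constants $c_\tau,C_\tau>0$;
\item if $\tau_k\to\infty$, then $\Gamma_k/\mu_k\pto1$.
\end{enumerate}
\end{theorem}

Thus $\ln n/n$ is the correct remainder exactly when $k=o(n/\ln n)$. For $k\sim\alpha n$ with $0<\alpha\le1$ we have instead
\[
X_k=W^s_{(k)}+W^t_{(k)}+\frac{2\alpha+o_p(1)}{n}\Bigl(\frac{\ln n}{\ln\ln n}\Bigr)^2 .
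\]
The one range in which we do not find the leading constant of $\Gamma_k$ is the window $k=\Theta(n/\ln n)$.

The result is not special to the uniform distribution. The edge $st$ is a path by itself and shifts the indices of the other paths by at most one. This shift matters if the order statistics have large gaps, so for general distributions we delete that edge. We also multiply all weights by $n$. In the resulting graph let $Q_1,Q_2,\dots$ be the successive shortest paths, let $Y_k$ be the cost of $Q_k$, and let $a_k$ and $b_k$ be the $k$th smallest weights at $s$ and $t$. Put
\[
D_k:=Y_k-a_k-b_k .
\]
Let $H_k$ be the weighted graph that remains after deleting $s$, $t$ and the edges of $Q_1,\dots,Q_k$. Distances and diameters always refer to weights.

\begin{theorem}\label{Tgen}
Let the weights have a fixed distribution function $F$ on $(0,\infty)$, with $F(x)\sim x$ as $x\downarrow0$.
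\begin{enumerate}[\upshape(a)]
\item For every $\eps>0$ there is a constant $C$ such that, with probability $1-O(n^{-4})$, for all $k\le n-2$ the path $Q_k$ exists and
\[
|D_k|\le\diam H_k\le(1+\eps)\mu_k+C\ln n .
\]
\item If $F$ has a bounded density, then statements {\upshape(i)--(iii)} of Theorem~\ref{Tmain} hold with $D_k$ in place of $\Gamma_k$, for any sequence $k\le n-2$.
\end{enumerate}
\end{theorem}

In the uniform model the remainder is the second-order term of the mean.

\begin{theorem}\label{Tmean}
For $U(0,1)$ weights and $k=k(n)\le n-1$, the quantity $n\E[X_k\mid P_k\text{ exists}]-2k$ is asymptotic to $\ln n$ if and only if $\tau_k\to0$. It is asymptotic to $\mu_k$ if $\tau_k\to\infty$.
\end{theorem}

We also find the fluctuations of $X_k$. Let $(\alpha_i)$ and $(\beta_j)$ be the ordered points of two rate-one Poisson processes on $(0,\infty)$, and let $\Lambda_i,\Lambda'_j,\Lambda_{ij}$ be standard Gumbel variables, all independent. In the infinite matrix with entries
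\[
\alpha_i+\beta_j+\Lambda_i+\Lambda'_j-\Lambda_{ij},
\]
let $\xi_k$ be the smallest entry left after the rows and columns of $\xi_1,\dots,\xi_{k-1}$ are removed. This is well defined, as the entries almost surely tend to infinity with $i+j$.

\begin{theorem}\label{Tfluct}
Let the weights be i.i.d.\ $U(0,1)$. For fixed $k$,
\[
(nX_1-\ln n,\dots,nX_k-\ln n)\dto(\xi_1,\dots,\xi_k).
\]
If $k\to\infty$ and $k\le n-\ln^4n$, then
\[
\frac{nX_k-2k-\ln n}{\sqrt{2k(1-k/n)}}\dto N(0,1).
\]
\end{theorem}

In the Poisson multigraph, the weights of the parallel edges joining each pair of vertices form an independent rate-one Poisson process. Conjecture~2.1 of \cite{GMS} is the following statement for $k\le n-1$, and its authors ask how much further it holds.

\begin{theorem}\label{Tpois}
In the Poisson multigraph,
\[
\sup_{k\ge1}\left|\frac{nX_k}{2k+\ln n}-1\right|\pto0
\qquad\text{and}\qquad
\sup_{k\ge1}\left|\frac{n\E X_k}{2k+\ln n}-1\right|\to0 .
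\]
\end{theorem}

\subsection{Intuition}
Scale the weights by $n$. An early path has about $\ln n$ inner edges, of weight $\Theta(1)$ each. There are only $\Theta(n)$ such edges, so they become scarce when $k$ is of order $n/\ln n$.

Suppose that at a later stage the edges of weight up to about $\theta$ are used up. They have total weight $B\approx n\theta^2/4$. Edges only slightly heavier than $\theta$ give a branching factor $\theta^{1-o(1)}$, so the next path needs about $\ln n/\ln\theta$ of them. Hence $dB/dk\approx\theta\ln n/\ln\theta$. The solution is $\theta\approx2\tau_k/\ln\tau_k$, and then $\theta\ln n/\ln\theta\approx\mu_k$.

As in \cite{GMS}, we can bound the damage done by earlier paths by that of an adversary with budget $B$. This gives the right value for a typical distance in $H_k$. It cannot give the right value for the particular distances we need, because the adversary can afford to cut off any given vertex. The main step of the proof is that the actual paths do not do this (Lemma~\ref{Lload}). We use the fact that the paths are unchanged when an unused edge is made more expensive. Most vertices lie on few paths, so few pairs of vertices can ever have offered a useful shortcut. It follows that no vertex is likely to provide many shortcuts.

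\subsection{Context}
The closest earlier work is \cite{GMS}, and we know of no later improvement of \eqref{eq:GMS}. The proof there bounds $X_k-W^s_{(k)}-W^t_{(k)}$ from above by $O(n^{-1/2})$ for $k\sim\alpha n$ with $\alpha<1$, and by $O(n^{-1/6})$ for the last paths. Besides the adversary with a budget, we take from \cite{GMS} the idea of getting lower bounds from running totals and monotonicity. The corresponding problem for spanning trees is studied by Janson and Sorkin \cite{JS}.

The case $k=1$ of Theorem~\ref{Tfluct} is due to Janson \cite{Jan}. For fixed $k$ we deduce it from the joint limit law of finitely many distances, in the form proved by Bhamidi and van der Hofstad \cite{BH}. Aldous \cite{Ald} gives a non-rigorous cavity calculation of how congestion raises costs in a related flow model.

The union bounds over the set of used edges in Lemmas~\ref{Ltest} and~\ref{Lhit} are the sample compression argument of Littlestone and Warmuth \cite{LW}. The invariance they rely on is called stability in that literature \cite{BHMZ}.

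\subsection{Edge weight distributions}
Theorem~\ref{Tgen} covers exponential weights, and by rescaling its hypothesis can be any positive density at $0$.

\begin{remark}
Section~2.2 of \cite{GMS} suggests that for general distributions the first-order result should hold with the order statistics in place of their means. Since w.h.p.\ $a_k,b_k=\Omega(k)$ for all $k\ge\ln n$, Theorem~\ref{Tgen}(a) gives $Y_k\sim a_k+b_k$ uniformly for $\ln^2n\le k\le n-2$. No condition on $F$ away from $0$ is needed.
\end{remark}

\begin{remark}
Theorem~\ref{Tgen}(b) does need some such condition. Let $F$ have density $1$ on $[0,1/2]$ and an atom of mass $1/2$ at $1$. About $n/4$ vertices are joined to both $s$ and $t$ by edges whose weight is the atom. By Lemma~\ref{Ldet}(b) below, the first $0.6n$ paths use only $(0.2+o(1))n$ such edges. So w.h.p.\ $D_k\le0$ for $k=\lfloor0.6n\rfloor$.
\end{remark}

\section{Open problems}

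When $\tau_k\to\tau\in(0,\infty)$, we expect $\Gamma_k/\ln n$ to converge to a constant depending on $\tau$. We have not proved that a limit exists. In this window a positive fraction of the cheap edges has been removed, in a locally correlated way, and the total weight removed no longer seems to determine the distances.

Theorem~\ref{Tfluct} leaves out the last $\ln^4n$ paths. A limit law for $X_{n-1}$ would require the fluctuations of $\Gamma_{n-1}$, of which we know only the leading term.

\section{Preliminaries}\label{Sprelim}

From now on weights are multiplied by $n$ and the edge $st$ is deleted, unless we say otherwise. The symbols $X_k$ and $W_{(k)}$ keep their original meaning. Put
\[
L:=\ln n,\qquad N:=n-2,\qquad J:=\lceil L^3\rceil .
\]
Let $V$ be the set of $N$ vertices other than $s$ and $t$. Edges within $V$ are \emph{inner}, and the others are \emph{terminal}. An edge has weight at most $x$ with probability
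\[
p(x):=F(x/n)=(1+o(1))x/n,\qquad\text{uniformly for }0<x\le L^3 .
\]
Constants may depend on $F$, and $n$ is assumed large.

Let $R_k$ be the graph left after deleting the edges of $Q_1,\dots,Q_k$, so that $H_k=R_k[V]$. \emph{Step $k$} is the choice of $Q_k$ in $R_{k-1}$, with ties broken by a fixed order on paths. If there is no path, put $Q_k=\emptyset$ and $Y_k=\infty$. The following \emph{stability} property is immediate by induction.
\begin{equation}\label{eq:stab}
\parbox{0.84\textwidth}{\emph{If edges not on $Q_1,\dots,Q_k$ are deleted or made heavier, then $Q_1,\dots,Q_k$ are unchanged and $Y_{k+1}$ does not decrease.}}
\end{equation}

Write $d_k$ for distance in $H_k$, and $m_k$ for the smallest median of $d_k(u,v)$ over $(u,v)\in V^2$. Both are nondecreasing in $k$. Let $M_k$ be the weight of the inner edges of $Q_k$, and let $B_k:=M_1+\dots+M_k$.

\subsection{Terminal edges}
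Let $su_i$ and $tv_j$ be the edges of weights $a_i$ and $b_j$. An index $i$ or $j$ is \emph{free} at step $l$ if its edge lies in $R_{l-1}$. Let $i(l)$ and $j(l)$ be the indices used by $Q_l$.

\begin{lemma}\label{Ldet}
Suppose that $k\le N$ and $\diam H_{k-1}\le\Delta<\infty$. Then $Q_1,\dots,Q_k$ exist, and the following hold, as do their versions with $s$ and $t$ exchanged.
\begin{enumerate}[\upshape(a)]
\item $D_k\le d_{k-1}(u_i,v_j)$ for some $i,j\le k$ that are free at step $k$.
\item For $l\le k$ we have $a_{i(l)}\le a_l+\Delta$, and $a_i\ge a_l-\Delta$ for every $i$ free at step $l$.
\item If $l\le l'\le k$, $i(l)\ge k'$ and $j(l')\ge k'$, then
\[
Y_k\ge a_{k'}+b_{k'}+M_l+M_{l'}-d_{l-1}(u_{i(l')},v_{j(l)}).
\]
\end{enumerate}
In particular $|D_k|\le\Delta$.
\end{lemma}

\begin{proof}
The cost $Y_l$ is the minimum of $a_i+b_j+d_{l-1}(u_i,v_j)$ over free $i,j$, and some $i,j\le l$ are free. This gives existence and (a). It also shows that every $i$ free at step $l$ satisfies
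\begin{equation}\label{eq:exch}
a_i+d_{l-1}(u_i,v_{j(l)})\ge a_{i(l)}+M_l .
\end{equation}
Taking $i\le l$ gives the first part of (b). For the second, apply \eqref{eq:exch} at one of the first $l$ steps that uses an index at least $l$. For (c), take $i=i(l')$ in \eqref{eq:exch} and use $Y_k\ge Y_{l'}=a_{i(l')}+b_{j(l')}+M_{l'}$. Finally, on each side one of the first $k$ steps uses an index at least $k$, so (c) or its mirror image applies with $k'=k$.
\end{proof}

If $F$ has a bounded density, then the number of weights at $s$ within $L^2$ of a given one is binomial with mean $O(L^2)$. W.h.p.\ all these numbers are less than $J$, and likewise at $t$. If also $\diam H_N\le L^2$, then Lemma~\ref{Ldet}(b) gives, for all $l\le N$,
\begin{equation}\label{eq:window}
|i(l)-l|\le J,\qquad |j(l)-l|\le J,\qquad\text{every index free at step $l$ is at least $l-J$.}
\end{equation}
So once Theorem~\ref{Tgen}(a) is proved, \eqref{eq:window} holds w.h.p.\ for such $F$.

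\subsection{Inner edges}
\begin{lemma}\label{Ltyp}
With probability $1-O(n^{-4})$, the graph $H_0$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item Uniformly for $1/L\le x\le L^2$, there are $(1+o(1))nx/2$ edges of weight at most $x$. For $x\ge1$ their total weight is $(1+o(1))nx^2/4$.
\item Every path of weight at most $L^2$ has fewer than $L^3$ vertices.
\item Every set of $m$ vertices, $1\le m\le n/L^3$, spans fewer than $2m$ edges of weight at most $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the Chernoff bound on a geometric grid of ratio $1+1/L$, and integrate to get the total weight. For (b), we have $F(x)\le C_0x$ for all $x$, so the expected number of $h$-edge paths of weight at most $L^2$ is at most $n(C_0L^2)^h/h!$. Take $h=\lfloor L^3/2\rfloor$. The probability that (c) fails is at most
\[
\sum_{5\le m\le n/L^3}\binom nm\binom{\binom m2}{2m}\Bigl(\frac{2L}n\Bigr)^{2m}
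\le\sum_{5\le m\le n/L^3}\Bigl(\frac{6mL^2}{n}\Bigr)^m=O(n^{-4}).\qedhere
\]
\end{proof}

By (a), a set $A$ of inner edges of total weight $B$ satisfies
\begin{equation}\label{eq:count}
|A|\le nx+B/x\qquad\text{for all }x\in[1/L,L^2].
\end{equation}

\section{No vertex is overused}\label{Sload}

In this section and the next, only the inner weights are random. The terminal edges are fixed and arbitrary. For the sake of Section~\ref{Spois} we allow parallel terminal edges, with at most $20$ terminal edges at each vertex of $V$.

Fix $0\le k\le N$ and $\Delta\in[L,L^2]$. Let $\cA$ be the event that the conclusions of Lemma~\ref{Ltyp} hold and, if $k\ge1$, that $\diam H_{k-1}\le\Delta$. A statement holds \emph{reliably} if, for large $n$,
\[
\Prob(\cA\text{ occurs and the statement fails})\le e^{-c\Delta},
\]
where $c>0$ depends only on the fixed constants in the statement. A conjunction of $L^{O(1)}$ such statements is again reliable.

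Let $\deg_k(x)$ be the number of inner edges at $x$ used by $Q_1,\dots,Q_k$.

\begin{lemma}\label{Lload}
For fixed $\eta>0$ and each $x\in V$, reliably $\deg_k(x)\le\eta\Delta$.
\end{lemma}

It suffices to prove the bound $9\eta\Delta$ for $\eta<1/4$. Put
\[
r:=\eta\Delta,\qquad h:=\lceil n/\Delta\rceil,\qquad\gamma:=\eta/60 .
\]

\subsection{Exposing a star}
Given $x\in V$ and a threshold $\rho$, generate the inner edges at $x$ as follows. For each $y$, sample one weight conditioned to be at most $\rho$ and one conditioned to exceed $\rho$. Let $S\subseteq V\setminus\{x\}$ contain each vertex independently with probability $p(\rho)$. Give $xy$ the first weight if $y\in S$, and the second otherwise.

To \emph{expose the star of $x$ at level $\rho$} is to condition on everything except $S$. The paths are then a function of $S$. Let $I$ be the set of $y\in S$ for which $xy$ is used by $Q_1,\dots,Q_k$. By \eqref{eq:stab}, replacing $S$ by $I$ does not change these paths or their costs.

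\subsection{Shortcuts}
For distinct $y,z\in V\setminus\{x\}$ and $l\le k$, put
\[
\sigma_l(y,z):=\min\{\dist(s,y)+\dist(z,t),\ \dist(s,z)+\dist(y,t)\},
\]
with distances taken in $R_{l-1}-x$. Call $\{y,z\}$ a \emph{shortcut for $x$ at step $l$} if $\sigma_l(y,z)+2r<Y_l$. Let $\cE^x$ be the graph of all pairs that are shortcuts for $x$ at some step $l\le k$. Two facts follow from the definition.
\begin{enumerate}[(S1)]
\item If $xy$ and $xz$ have weight at most $r$ and are not used by $Q_1,\dots,Q_k$, then $\{y,z\}\notin\cE^x$. Otherwise some $R_{l-1}$ would contain an $s$--$t$ walk cheaper than $Q_l$.
\item If $Q_l$ contains inner edges $xy$ and $xz$, both heavier than $r$, then $\{y,z\}$ is a shortcut for $x$ at step $l$.
\end{enumerate}
Call a graph \emph{thin} if its maximum degree is at most $h$.

\begin{lemma}\label{Ltest}
For each $x\in V$, the probability that $\deg_k(x)\le\Delta^{2/3}$ and $\cE^x$ has a thin subgraph with more than $\gamma n^2/\Delta$ edges is at most $e^{-c\Delta}$, where $c=c(\eta)>0$.
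\end{lemma}

\begin{proof}
Expose the star of $x$ at level $r$, and write $p=p(r)$. Suppose that the event occurs. By stability and (S1), there is a set $I\subseteq S$ with $|I|\le\Delta^{2/3}$ such that $\cE^x(I)$ has a thin subgraph of the stated size and $S\setminus I$ spans no edge of $\cE^x(I)$.

Fix such an $I$ and such a subgraph. At least $\gamma n^2/\Delta-h|I|\ge\gamma n^2/(2\Delta)$ of its edges avoid $I$. By Janson's inequality \cite[Theorem~2.18(ii)]{JLR}, in a graph with $m$ edges and maximum degree at most $h$, a $p$-random vertex set spans no edge with probability at most $\exp(-mp^2/(1+2hp))$. Here $hp\le1$ and $p\sim\eta\Delta/n$. The probability in the lemma is therefore at most
\[
\sum_{|I|\le\Delta^{2/3}}p^{|I|}\,e^{-\gamma\eta^2\Delta/7}
\le\exp\bigl(O(\Delta^{2/3}\ln\Delta)-\gamma\eta^2\Delta/7\bigr).\qedhere
\]
\end{proof}

Next we remove the condition on $\deg_k(x)$, by comparing $x$ with other vertices.

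\begin{lemma}\label{Lthin}
For each $x\in V$, reliably every thin subgraph of $\cE^x$ has at most $2\gamma n^2/\Delta$ edges.
\end{lemma}

\begin{proof}
On $\cA$ we have $B_k\le n\Delta$, so by \eqref{eq:count} at most $2n\sqrt\Delta$ inner edges are used. Hence only $o(n)$ vertices $x'$ have $\deg_k(x')>\Delta^{2/3}$. By Lemma~\ref{Ltest} and Markov's inequality, reliably there are at least $N/2$ vertices $x'$ for which every thin subgraph of $\cE^{x'}$ has at most $\gamma n^2/\Delta$ edges.

Let $\{y,z\}$ be a shortcut for $x$ at step $l$. After exchanging $y$ and $z$ if necessary, shortest $s$--$y$ and $z$--$t$ paths in $R_{l-1}$ have total cost less than $Y_l-2r$. Neither can contain both $s$ and $t$. So each consists of one terminal edge and a shortest path of $H_{l-1}$, which has weight at most $\Delta$ and hence fewer than $L^3$ vertices. The pair $\{y,z\}$ lies in $\cE^{x'}$ for every $x'$ outside these two paths.

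Thus each edge of $\cE^x$ lies in $\cE^{x'}$ for all but $2L^3$ vertices $x'$. Given a thin subgraph of $\cE^x$, by averaging one of the $N/2$ graphs $\cE^{x'}$ above contains at least half of its edges.
\end{proof}

\subsection{Listing the shortcuts}
The graph $\cE^x$ depends on the edges at $x$. To handle this we list its edges in order of discovery. At steps $l=1,\dots,k$ in turn, append the shortcuts not already listed, in increasing order of $\sigma_l$, with ties broken by a fixed order.

As each pair is listed, \emph{keep} it unless one of its vertices already lies in $h$ kept pairs. A vertex becomes \emph{full} when it lies in $h$ kept pairs. This produces a list of kept pairs and a list of full vertices; vertices that become full together are listed in a fixed order. Regard the entries of these two lists as sets of size $\kappa=2$ and $\kappa=1$ respectively.

Suppose that we raise the weights of some edges at $x$ not used before step $l$. By \eqref{eq:stab}, this changes none of $Y_1,\dots,Y_{l-1}$ or $\sigma_1,\dots,\sigma_l$, and it does not decrease $Y_l$. Therefore
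\begin{equation}\label{eq:prefix}
\parbox{0.84\textwidth}{\emph{the part of either list produced in steps $1,\dots,l$ is an initial segment of the corresponding list for the new weights.}}
\end{equation}
Call an entry $f$ \emph{taken} if every edge from $x$ to $f$ has weight at most $\Delta$ and is not used before the step at which $f$ is listed.

\begin{lemma}\label{Ldecode}
For either list and any integers $K,q\ge1$, the probability that the first $K$ entries include $q$ pairwise disjoint taken entries is at most $\binom Kq(2\Delta/n)^{\kappa q}$.
\end{lemma}

\begin{proof}
Expose the star of $x$ at level $\Delta$, write $p=p(\Delta)$, and fix positions $i_1<\dots<i_q$. Consider the sets $S$ for which the entries $f_1,\dots,f_q$ in these positions exist and are disjoint and taken. Map such an $S$ to $S_0:=S\setminus(f_1\cup\dots\cup f_q)$.

This map is injective. Indeed, no edge from $x$ to $f_j\cup\dots\cup f_q$ is used before the step at which $f_j$ is listed. So by \eqref{eq:prefix}, $f_j$ is entry number $i_j$ of the list for $S_0\cup f_1\cup\dots\cup f_{j-1}$. We can thus recover $f_1,\dots,f_q$ in turn from $S_0$.

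The probability of $S$ is $(p/(1-p))^{\kappa q}\le(2\Delta/n)^{\kappa q}$ times that of $S_0$. Sum over $S$, and then over the positions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lload}]
The kept pairs form a thin graph. By Lemma~\ref{Lthin}, reliably there are at most $2\gamma n^2/\Delta$ of them, and hence at most $4\gamma n$ full vertices. Apply Lemma~\ref{Ldecode} with these lengths and $q=\lceil\eta\Delta\rceil$. For both lists the bound is at most $(8e\gamma\Delta/q)^q\le e^{-q}$. So reliably neither list has $q$ disjoint taken entries.

Suppose that $Q_l$ contains inner edges $xy$ and $xz$, both heavier than $r$. On $\cA$ their weights are at most $\Delta$. By (S2), $\{y,z\}$ is listed no later than step $l$. Either it is kept, or $y$ or $z$ is already full. In each case one of the lists has a taken entry contained in $\{y,z\}$. Different paths give disjoint entries, so fewer than $2q$ paths pass through $x$ in this way.

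Every other path through $x$ uses a terminal edge at $x$ or an inner edge at $x$ of weight at most $r$. By the Chernoff bound, reliably there are at most $2r$ edges of the latter kind. Hence $\deg_k(x)\le2(2q+2r+20)\le9\eta\Delta$.
\end{proof}

\section{Upper bound}\label{Supper}

\subsection{Distances and their median}
We keep the setting of Section~\ref{Sload}.

\begin{lemma}\label{Lhit}
Fix $\eps\in(0,1)$ and $x\in V$. Let $T\subseteq V\setminus\{x\}$, with $|T|\ge N/10$, be a function of the weighted graph $H_k-x$. Then reliably $H_k$ has an edge of weight at most $\eps\Delta$ from $x$ to $T$.
\end{lemma}

\begin{proof}
Expose the star of $x$ at level $\eps\Delta$, and write $p=p(\eps\Delta)$. If $I$ is the used part of $S$, then $T(S)=T(I)$ by stability. So for $\eta<\eps/2$, the probability that $\deg_k(x)\le\eta\Delta$ and the conclusion fails is at most
\[
\sum_{|I|\le\eta\Delta}p^{|I|}(1-p)^{N/10-|I|}\le(2e\eps/\eta)^{\eta\Delta}e^{-\eps\Delta/11}.
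\]
Choose $\eta$ small in terms of $\eps$ and apply Lemma~\ref{Lload}.
\end{proof}

\begin{lemma}\label{Lmedian}
Fix $\eps\in(0,1)$.
\begin{enumerate}[\upshape(a)]
\item For each $u,v\in V$, reliably $d_k(u,v)\le m_k+\eps\Delta$.
\item Reliably, for every $\ell$ such that at least $N^2/L^{10}$ ordered pairs have $d_k\le\ell$, we have $m_k\le\ell+\eps\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Ball(u,\ell)$ for the closed ball of radius $\ell$ in $H_k$.

(a) Assume $m_k<\infty$ and $u\ne v$, and put $N'=\lceil N/10\rceil$. For $y\ne u$ let $\phi(y)$ be the least radius at which the ball about $y$ in $H_k-u$ has at least $N'$ vertices. Let $T$ consist of $N'$ vertices with smallest $\phi$. Let $T'$ consist of $N'$ vertices nearest to $u$ in $H_k-v$. Ties are broken by a fixed order. By Lemma~\ref{Lhit}, reliably $H_k$ has edges of weight at most $\eps\Delta/2$ from $u$ to $T$ and from $v$ to $T'$.

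We claim that $|\Ball(u,m_k+\eps\Delta/2)|\ge N'$. We may suppose that $|\Ball(u,m_k)|<N'$. By the definition of the median, at least $N/3$ vertices $y$ have $|\Ball(y,m_k)|\ge N/4$. Deleting $u$ removes from such a ball only vertices of $\Ball(u,m_k)$, so $\phi(y)\le m_k$. Hence $\phi\le m_k$ on $T$, and the edge from $u$ to $T$ proves the claim.

If $v\in\Ball(u,m_k+\eps\Delta/2)$ we are done. Otherwise this ball is the same in $H_k-v$, so it contains $T'$. The edge from $v$ to $T'$ then gives the bound.

(b) Put $\rho=\eps\Delta/100$. We first show that reliably, for every $U\subseteq V$ with $|U|\ge N/L^{11}$, the set $U^+$ of vertices within distance $\rho$ of $U$ in $H_k$ satisfies
\begin{equation}\label{eq:expand}
|U^+|\ge\min\{0.9N,\ |U|\sqrt L/2\}.
\end{equation}
By Lemma~\ref{Lload} and Markov's inequality, reliably at most $N/(2L^{11})$ vertices have $\deg_k>\rho/25$. Now fix sets $U'\subseteq T$ with $|U'|\ge N/(2L^{11})$ and $|T|\le\min\{0.9N,|U'|\sqrt L\}$. The number of edges of $H_0$ of weight at most $\rho$ from $U'$ to $V\setminus T$ is binomial with mean at least $0.09\rho|U'|$. It exceeds $\rho|U'|/25$ except with probability $e^{-\Omega(\rho|U'|)}$. For each size of $U'$ there are $\exp(O(|U'|\sqrt L\ln L))$ choices of the two sets, and $\rho=\Omega(L)$. So reliably the bound holds for all choices.

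If \eqref{eq:expand} failed, we could take $U'=\{x\in U:\deg_k(x)\le\rho/25\}$ and $T=U^+$. One of the edges just counted would be unused, contradicting the definition of $U^+$.

Applying \eqref{eq:expand} $25$ times, every set of at least $N/L^{11}$ vertices has at least $0.9N$ vertices within distance $\eps\Delta/4$. Under the hypothesis of (b), there is a set $U$ of at least $N/(2L^{10})$ vertices whose balls of radius $\ell$ each have at least $N/(2L^{10})$ vertices. Each vertex of $U$ is then within $\ell+\eps\Delta/4$ of $0.9N$ vertices. By double counting, at least $0.8N$ vertices are within this distance of half of $U$. Each of these is within $\ell+\eps\Delta/2$ of $0.9N$ vertices. This gives $0.72N^2$ pairs, and (b) follows.
\end{proof}

It remains to find $N^2/L^{10}$ close pairs, and for this the deleted edges may be chosen by an adversary.

\subsection{Adversary with a large budget}
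\begin{lemma}\label{Llarge}
For $\eps\in(0,1)$ there is $\theta_0$ such that the conclusions of Lemma~\ref{Ltyp} imply the following. Let $\theta_0\le\theta\le L/2$, and delete from $H_0$ any edges of total weight at most $n\theta^2/4$. Then at least $n^2/L^6$ ordered pairs remain at distance at most $(1+2\eps)L\theta/\ln\theta$.
\end{lemma}

\begin{proof}
The edges of weight at most $(1+\eps)\theta$ have total weight at least $(1+2\eps)n\theta^2/4$. So at least $\eps n\theta/4$ of them survive, and they contain a subgraph $G'$ of minimum degree at least $\eps\theta/4$.

Fix a vertex of $G'$, and let $A_i$ be the set of vertices within $i$ edges of it in $G'$. Then $A_{i+1}$ spans at least $\eps\theta|A_i|/8$ edges. By Lemma~\ref{Ltyp}(c), either $|A_{i+1}|>n/L^3$ or $|A_{i+1}|>\eps\theta|A_i|/16$. So every vertex of $G'$ has more than $n/L^3$ vertices of $G'$ within distance
\[
(1+\eps)\theta\Bigl\lceil\frac{L}{\ln(\eps\theta/16)}\Bigr\rceil\le(1+2\eps)\frac{L\theta}{\ln\theta},
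\]
if $\theta_0$ is large. In particular $G'$ has more than $n/L^3$ vertices.
\end{proof}

\subsection{The diameter, for all \texorpdfstring{$k$}{k}}
\begin{lemma}\label{Ldiam}
For every $\eps>0$ there is $C$ such that with probability $1-O(n^{-4})$, for all $0\le k\le N$,
\[
\diam H_k\le(1+\eps)\mu_k+CL\qquad\text{and}\qquad\diam H_k\le m_k+\eps\mu_k+CL .
\]
\end{lemma}

\begin{proof}
We have $0<g'\le2$, and $\int_0^xg\sim x^2/\ln^2x$ as $x\to\infty$. Assume $\eps<1$, and choose $\delta\in(0,\eps/2)$ with $(1+3\delta)/\sqrt{1+\eps}+2\delta\le1$. For a large constant $K$ put
\[
\Delta_k:=(1+\eps)L\,g(\tau_k+K)\le(1+\eps)\mu_k+4KL .
\]
Then $L\le\Delta_k\le L^2$. Assume the conclusions of Lemma~\ref{Ltyp}. We prove by induction that $\diam H_k\le\Delta_k$.

If this holds for all smaller indices, then $\cA$ holds with $\Delta=\Delta_k$, and
\[
B_k\le\sum_{l<k}\Delta_l\le(1+\eps)n\int_0^{\tau_k+K}g=:\frac{n\theta^2}4 .
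\]
As $\tau_k+K\to\infty$ we have $\theta/\ln\theta\sim\sqrt{1+\eps}\,g(\tau_k+K)$. Also $\theta=O(L/\ln L)$. So for $K$ large, Lemma~\ref{Llarge} gives $n^2/L^6$ pairs within distance $(1+3\delta)\Delta_k/\sqrt{1+\eps}$ in $H_k$. Apply Lemma~\ref{Lmedian}(b), and Lemma~\ref{Lmedian}(a) for all pairs $u,v$. Except with probability $n^2e^{-c\Delta_k}$ we obtain
\[
\diam H_k\le m_k+\delta\Delta_k\le\Bigl(\frac{1+3\delta}{\sqrt{1+\eps}}+2\delta\Bigr)\Delta_k\le\Delta_k .
\]
The constant $c$ does not depend on $K$, so for $K$ large the exceptional probability is at most $n^{-5}$. Summing over $k$ proves both assertions.
\end{proof}

Theorem~\ref{Tgen}(a) follows from Lemmas~\ref{Ldiam} and~\ref{Ldet}.

\subsection{Adversary with a small budget}
For $\tau_k\to0$ we need the constant $1$ in front of $L$.

\begin{lemma}\label{Lsmall}
Fix $\eps\in(0,1)$ and let $\nu=\nu(n)=o(n)$. W.h.p., after any deletion of at most $\nu$ edges from $H_0$, at least $N^2/(3L)$ ordered pairs remain at distance at most $(1+\eps)L$.
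\end{lemma}

\begin{proof}
Only edges of bounded weight will be used. The quantile coupling changes such weights by a factor $1+o(1)$, so we may take the weights to be exponential with mean $n$.

Let $h$ be a large constant and put $\ell=(1+\eps/3)\ln h$. A \emph{fork} at $x$ is a tree rooted at $x$, with all vertices within weight $\ell$ of $x$, in which $x$ has two children. Each of the two branches has $2h$ vertices, of which $h$ are designated as \emph{tips}.

\emph{Finding one fork.} Suppose that we have a pool of $n-o(n)$ vertices, and that no edge within the pool or from $x$ to the pool has been examined. Take the two cheapest edges from $x$ to the pool, and remove their endpoints from it. From each endpoint in turn, grow a shortest-path tree of order $h$ into the pool. Then attach as tips the $h$ pool vertices that are reached most cheaply by one further edge from this tree. Remove all these vertices from the pool. No edge from a tip to the remaining pool has been examined.

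By memorylessness, as in \cite{Jan}, the radius of each shortest-path tree is a sum of independent exponentials with means $(1+o(1))/i$, $1\le i<h$. The first edge and the tips add amounts with mean $O(1)$, uniformly in $h$. So we obtain a fork with probability at least $1-\delta$, where $\delta\to0$ as $h\to\infty$.

\emph{Iterating.} Start with one active vertex $u$. In round $i$ there are $n_i$ active vertices, and we look for a fork at each. The round succeeds if at least half of the attempts do. An opponent then picks one branch in each of the first $\lceil n_i/2\rceil$ forks, and the tips of these branches are the active vertices of the next round. Thus $n_0=1$ and $n_{i+1}=h\lceil n_i/2\rceil$. We stop when $n_i\ge N/L$. This takes at most $\lceil L/\ln(h/2)\rceil$ rounds and uses $o(n)$ vertices.

Call $u$ \emph{good} if all rounds succeed whatever the opponent picks. There are at most $2^{n_i}$ sequences of picks before round $i$, and for each of them that round fails with probability at most $2^{n_i}\delta^{n_i/2}$. So $u$ is good with probability $1-O(\sqrt\delta)$. By Markov's inequality, with probability $1-O(\sqrt\delta)$ at least $N/2$ vertices are good.

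\emph{Avoiding the deleted edges.} We use a standard closure argument in the graph $G'$ of edges of weight at most $\ell$. This is a binomial random graph of bounded mean degree. By the usual first-moment bound there is $c>0$ such that w.h.p.\ every set of $m\le cn$ vertices spans at most $(1+1/(10h))m$ edges of $G'$.

Let $A$ be the set of endpoints of the deleted edges, and let $a\le2\nu$ be its initial size. While $G'$ has a path with both ends in $A$ and with between $1$ and $4h$ interior vertices, all outside $A$, add those vertices to $A$. Each addition brings in more edges than vertices. If $a>0$, then after $2a$ additions we would have $|A|\le9ha$ and at least $|A|+a$ edges within $A$, which is impossible. So the process ends with $|A|=o(n)$.

Now a fork at a vertex outside $A$ has a branch that avoids $A$, and so contains no deleted edge. Start from any of the at least $N/3$ good vertices outside $A$, and let the opponent always pick such a branch. We reach $N/L$ vertices within weight $\ell\lceil L/\ln(h/2)\rceil\le(1+\eps/2)L$, for $h$ large. Since $\delta$ can be made arbitrarily small, the lemma follows.
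\end{proof}

\section{Lower bound}\label{Slower}

In this section $F$ has a bounded density, and we prove Theorem~\ref{Tgen}(b). The orderings $(u_i)$ and $(v_j)$ are uniform and independent, and they are independent of $H_0$, $(a_i)$ and $(b_j)$.

\subsection{Running totals}
\begin{lemma}\label{Ltotal}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For every $\eps>0$ there is $K$ such that w.h.p.\ $B_k\ge(1-\eps)k\mu_k/2$ for all $k\le N$ with $\tau_k\ge K$.
\item If $\tau_k\to\tau\in(0,\infty)$, there is $c=c(\tau)>0$ such that w.h.p.\ $B_k\ge(1+c)kL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $l$, the probability that $u_i=v_j$ for some $i,j$ within $J$ of $l$ is $O(J^2/n)$. So w.h.p.\ this happens for at most $L^7$ values of $l$. Condition on terminal edges with this property.

Let $k=\Omega(n/L)$. We shall choose $\lambda\ge1/L$ and $\theta\le L$, with $\theta$ bounded away from $0$, such that
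\begin{equation}\label{eq:subcrit}
e^{-\lambda\theta}(\theta+1/\lambda)\le1-\Omega(1).
\end{equation}
Put $\psi(x)=\lambda\max\{\theta-x,0\}$. A \emph{system} is a sequence of $k$ edge-disjoint paths in $H_0$, possibly with no edges, whose $l$th member joins some $u_i$ to some $v_j$ with $i,j$ within $J$ of $l$. Writing $w$ for weight, define
\[
Z:=\sum_{\text{systems }\Sigma}\exp\Bigl(-\lambda w(\Sigma)-\sum_{e\in H_0}\psi(w(e))\Bigr).
\]
An edge of $\Sigma$ contributes the factor $e^{-\lambda\max\{w,\theta\}}$, and any other edge contributes $e^{-\psi(w)}$. Now $\E e^{-\psi(w)}=1-o(1)$, so by \eqref{eq:subcrit}
\[
\varrho:=\frac{N\E e^{-\lambda\max\{w,\theta\}}}{\E e^{-\psi(w)}}
=(1+o(1))N\int_\theta^\infty\lambda e^{-\lambda x}p(x)\,dx\le1-\Omega(1).
\]
There are at most $N^{h-1}$ paths of $h\ge1$ edges between two given vertices, and $\sum_{h\ge1}N^{h-1}(\varrho/N)^h=O(1/N)$. Hence
\[
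\E Z\le\bigl(\E e^{-\psi(w)}\bigr)^{\binom N2}\bigl(O(J^2/N)\bigr)^kN^{L^7}
\le\exp\Bigl(-\binom N2\E\bigl(1-e^{-\psi(w)}\bigr)-(1-o(1))kL\Bigr).
\]
By Markov's inequality, w.h.p.\ $Z\le n^2\E Z$ for all $k$ under consideration. By \eqref{eq:window}, the inner parts of $Q_1,\dots,Q_k$ form a system, of weight $B_k$. Integrating Lemma~\ref{Ltyp}(a) gives $\sum_e\psi(w(e))=(1+o(1))\lambda n\theta^2/4$. So w.h.p.
\begin{equation}\label{eq:tilt}
\lambda B_k\ge(1-o(1))kL-(1+o(1))\frac{\lambda n\theta^2}{4}+\binom N2\E\bigl(1-e^{-\psi(w)}\bigr).
\end{equation}

For (a), take $\theta=2\tau_k/\ln\tau_k$ and $\lambda=\ln(4\theta)/\theta$, so that the left side of \eqref{eq:subcrit} is at most $1/2$. Drop the last term of \eqref{eq:tilt}. As $\tau_k\to\infty$ we have $kL/\lambda\sim k\mu_k$ and $n\theta^2/4\sim k\mu_k/2$, and (a) follows.

For (b), take $\lambda=1-z^2/3$ and $\theta=z/\lambda$ for a small constant $z>0$. Then \eqref{eq:subcrit} holds because $e^{-z}(1+z)=1-z^2/2+O(z^3)$. Since $1-e^{-\psi}\ge\psi-\psi^2/2$, the last two terms of \eqref{eq:tilt} sum to at least $-n\lambda^2\theta^3/12-o(n)$. As $n\sim kL/\tau$,
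\[
\frac{B_k}{kL}\ge\frac{1-O(z^3/\tau)-o(1)}{1-z^2/3},
\]
which exceeds $1$ by a constant if $z$ is small in terms of $\tau$.
\end{proof}

\subsection{Large \texorpdfstring{$k$}{k}}
\begin{lemma}\label{Lmedlow}
For every $\delta\in(0,1/10)$ there is $K$ such that w.h.p.\ $m_k\ge(1-\delta)\mu_k$ for all $k\le N$ with $\tau_k\ge K$.
\end{lemma}

\begin{proof}
Put $\eps=\delta^2/10$ and $k_0=\lfloor(1-\delta)k\rfloor$. For $K$ large, summing the first bound of Lemma~\ref{Ldiam} (with $\eps/2$) gives $B_{k_0}\le(1+\eps)(1-\delta)^2k\mu_k/2$. With Lemma~\ref{Ltotal}(a),
\[
\diam H_k\ge\frac{B_k-B_{k_0}}{k-k_0}\ge\frac{(2\delta-\delta^2-2\eps)k\mu_k}{2(k-k_0)}\ge(1-0.7\delta)\mu_k .
\]
Now use the second bound of Lemma~\ref{Ldiam}.
\end{proof}

\begin{lemma}\label{Llow}
For every $\eps\in(0,1/2)$ there are $K$ and an event $\mathcal G$ of probability $1-o(1)$ such that, for all $k\le N$ with $\tau_k\ge K$ and all integers $0\le q\le\lceil L\rceil$,
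\[
\Prob\bigl(\mathcal G\text{ and }Y_k<a_{k-q}+b_{k-q}+(1-\eps)\mu_k\bigr)\le L^{-q-1}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps/9$ and $k_1=\lfloor(1-\delta)k\rfloor$. Let $\mathcal G$ be the event that \eqref{eq:window} holds and that, for all $k$ in the range, $\diam H_k\le(1+\delta)\mu_k$ and fewer than $N^2/L^{10}$ pairs have $d_{k_1}\le(1-4\delta)\mu_k$. For $K$ large, $\mathcal G$ holds w.h.p. Indeed, Lemma~\ref{Lmedlow} gives $m_{k_1}\ge(1-2\delta)\mu_k$, and Lemma~\ref{Lmedian}(b) with $\Delta=2\mu_k$ has failure probability at most $n^{-2}$ for each $k$.

Fix $k$. Delete all terminal edges of index greater than $k_1+J$, run $k_1$ steps, and let $H^*$ be the remaining inner graph. On $\mathcal G$ we have $H^*=H_{k_1}$ by stability. Let $\cS$ be the set of pairs at distance at most $(1-4\delta)\mu_k$ in $H^*$ if there are fewer than $N^2/L^{10}$ of them, and let $\cS=\emptyset$ otherwise.

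Condition on $H_0$, all the $a_i$ and $b_j$, and the $u_i,v_i$ with $i\le k_1+J$. This determines $\cS$. The other $u_i$ and $v_j$ are independent uniform orderings of sets of size at least $\delta N/2$. Consider the event that $(u_i,v_j)\in\cS$ for $q+1$ pairs $(i,j)$, with distinct $i$ and distinct $j$, all within $3J$ of $k$. Its probability is at most
\[
\bigl((7J)^2\cdot9\delta^{-2}L^{-10}\bigr)^{q+1}\le L^{-q-1}.
\]

Suppose that this event fails and $\mathcal G$ holds. At least $q+1$ steps $l\le k$ have $i(l)\ge k-q$. By \eqref{eq:window}, each of them has $l>k_1$ and both indices within $3J$ of $k$. So one of them has $M_l>(1-4\delta)\mu_k$. Likewise some $l'\le k$ has $j(l')\ge k-q$ and $M_{l'}>(1-4\delta)\mu_k$. Lemma~\ref{Ldet}(c), or its mirror image, gives
\[
Y_k\ge a_{k-q}+b_{k-q}+2(1-4\delta)\mu_k-(1+\delta)\mu_k .\qedhere
\]
\end{proof}

\subsection{Small and intermediate \texorpdfstring{$k$}{k}}
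\begin{lemma}\label{Lsandwich}
If $\tau_k=O(1)$, then for every $\eps>0$, w.h.p.
\[
m_{\max\{k-J-1,0\}}-3\eps L\le D_k\le m_k+\eps L .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Ldiam}, we may apply Lemma~\ref{Lmedian} with $\Delta=CL$ at all steps up to $k$. Consider the $O(L^9)$ triples $(l,i,j)$ of positive integers within $2J$ of $k$, with $l\le k$. W.h.p., for all of them,
\begin{equation}\label{eq:allpairs}
d_{l-1}(u_i,v_j)\le m_{l-1}+\eps L,
\end{equation}
and fewer than $N^2/L^{10}$ pairs have $d_{l-1}<m_{l-1}-\eps L$. Lemma~\ref{Ldet}(a) and \eqref{eq:window} now give the upper bound.

For a given triple, delete $su_i$, $tv_j$ and all terminal edges of index greater than $k+2J$. Run $l-1$ steps and let $H^*$ be the remaining inner graph. Given the data that determine $H^*$, the pair $(u_i,v_j)$ is uniform on a set of at least $N^2/4$ pairs. So it is among the $N^2/L^{10}$ closest pairs of $H^*$ with probability at most $4L^{-10}$. W.h.p.\ this happens for no triple.

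If \eqref{eq:window} holds and $Q_l$ uses the indices $i$ and $j$, then $H^*=H_{l-1}$ by stability. Hence w.h.p.\ $M_l\ge m_{l-1}-\eps L$ for all steps $l\in[k-J,k]$. Apply Lemma~\ref{Ldet}(c) with $k'=k$. The two steps it involves lie in $[k-J,k]$, and with \eqref{eq:allpairs} we get $D_k\ge M_{l'}-2\eps L\ge m_{l'-1}-3\eps L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgen}(b)]
(i) Let $\tau_k\to0$. W.h.p.\ $B_k\le CkL=o(n)$, so by \eqref{eq:count} only $o(n)$ inner edges are used. Lemmas~\ref{Lsmall} and~\ref{Lmedian}(b) give $m_k\le(1+o_p(1))L$. On the other hand, $d_0(u,v)/L\pto1$ for fixed $u\ne v$ by \cite{Jan}, so $m_0\ge(1-o_p(1))L$ by Markov's inequality. Lemma~\ref{Lsandwich} finishes this case.

(ii) Let $\tau_k\to\tau\in(0,\infty)$. The upper bound is in part (a). Put $k'=\lfloor k/2\rfloor$. By \eqref{eq:window}, Lemma~\ref{Lmedian}(a) and Markov's inequality, w.h.p.\ only $o(k)$ steps $l\le k'$ have $M_l>m_{l-1}+\eps L$. These have $M_l=O(L)$, so $B_{k'}\le k'(m_{k'}+2\eps L)$. Lemma~\ref{Ltotal}(b) gives $m_{k'}\ge(1+c-2\eps)L$. Take $\eps=c/10$ and apply Lemma~\ref{Lsandwich}.

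(iii) If $\tau_k\to\infty$, then $L=o(\mu_k)$. Combine part (a) with the case $q=0$ of Lemma~\ref{Llow}.
\end{proof}

\section{Uniform model}\label{Sunif}

\subsection{Restoring the edge \texorpdfstring{$st$}{st}}
\begin{proof}[Proof of Theorem~\ref{Tmain}]
The sequences $(nX_k)$, $(nW^s_{(k)})$ and $(nW^t_{(k)})$ are obtained from $(Y_k)$, $(a_k)$ and $(b_k)$ by inserting the scaled weight of $st$ in its sorted position. Put $a_0=b_0=D_0=0$, $a_{N+1}=b_{N+1}=n$, and $\gamma_k=a_k-a_{k-1}+b_k-b_{k-1}$. Then
\begin{equation}\label{eq:shift}
D_{k-1}-\gamma_k\le\Gamma_k\le D_k+\gamma_k\quad(k\le N),\qquad|\Gamma_{N+1}-D_N|\le\gamma_{N+1},
\end{equation}
where the last inequality needs $Y_N\ge n$.

By the Chernoff bound, with probability $1-O(n^{-4})$ any $\lceil L\rceil$ consecutive $\gamma_k$ sum to $O(L)$. Together with Theorem~\ref{Tgen}(a) this gives $Y_N\ge n$ and the upper bound in \eqref{eq:main}. It also gives the lower bound when $\tau_k$ is bounded, since then $\mu_k=O(L)$. For the remaining $k$, use Lemma~\ref{Llow} with $q=\lceil L\rceil$, for which the failure probabilities sum to $o(1)$.

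Finally $\E\gamma_k=O(1)$, so (i)--(iii) follow from \eqref{eq:shift} and Theorem~\ref{Tgen}(b). For $k=1$ we use instead that $\Gamma_1=D_1$ w.h.p.
\end{proof}

\subsection{Expectation}
\begin{proof}[Proof of Theorem~\ref{Tmean}]
With probability $1-O(n^{-4})$, the path $P_k$ exists and $|\Gamma_k|=O(\mu_k+L)$. Whenever it exists, $|\Gamma_k|\le n^2$. So (i)--(iii) of Theorem~\ref{Tmain} pass to $\E[\Gamma_k\mid P_k\text{ exists}]$ by bounded convergence. Also $\E[W^s_{(k)}\mid P_k\text{ exists}]=k/n+O(n^{-4})$, and likewise at $t$. For the ``only if'' statement, pass to a subsequence on which $\tau_k$ has a limit in $(0,\infty]$.
\end{proof}

\subsection{Fluctuations}
\begin{proof}[Proof of Theorem~\ref{Tfluct}]
We begin with two estimates in $H_0$. The expected number of paths of weight at most $\ell$ between two given vertices is at most $\sum_{h\ge1}N^{h-1}(\ell/n)^h/h!\le e^\ell/n$. For exponential weights of mean $n$, which dominate the uniform ones, the distance between two given vertices has the law of $\sum_{i\le I}nE_i/(i(N-i))$ \cite{Jan}. Here the $E_i$ are standard exponentials and $I$ is uniform on $\{1,\dots,N-1\}$, all independent. Given $I$, the moment generating function of this sum at $1/2$ is $O(\sqrt{IN/(N-I)})$, which has mean $O(\sqrt n)$. So for $u\ne v$ and $x>0$,
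\begin{equation}\label{eq:tail}
\Prob(|d_0(u,v)-L|>x)=O(e^{-x/2}).
\end{equation}

Next let $u,v,u',v'$ be distinct. Suppose that a $u$--$v$ path and a $u'$--$v'$ path, each of weight at most $1.1L$, share a vertex. Then $u'$ or $v'$ is joined to the first path by an edge-disjoint path, possibly empty, of weight at most $0.55L$. By Lemma~\ref{Ltyp}(b) and the path count above, this has probability $O(n^{0.1}\cdot L^3n^{-0.45})$.

Now let $k\le L^2$. By \eqref{eq:window}, only indices up to $2J$ are used. W.h.p.\ the vertices $u_i,v_j$ with $i,j\le2J$ are distinct and have $d_0(u_i,v_j)\le1.1L$. By the previous paragraph, w.h.p.\ the shortest paths of $H_0$ for index pairs $(i,j)$ and $(i',j')$ are disjoint whenever $i\ne i'$ and $j\ne j'$. By induction, the distances between free $u_i$ and $v_j$ in this range then keep their initial values. So $Y_1,\dots,Y_k$ are obtained from the matrix $a_i+b_j+d_0(u_i,v_j)$ by the rule that defines $\xi_1,\dots,\xi_k$. W.h.p.\ the edge $st$ is too heavy to interfere, so that $nX_l=Y_l$ for $l\le k$.

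By \eqref{eq:tail} and a union bound,
\[
|d_0(u_i,v_j)-L|\le4\ln(ij)+O_p(1)\qquad\text{uniformly for }i,j\le2J .
\]
Lemma~\ref{Ldet}(a) gives $Y_k\le L+O_p(k)$. Since $a_i,b_i\ge i/2-O_p(1)$ uniformly in $i$, the largest index used in the first $k$ steps is $O_p(k)$. Lemma~\ref{Ldet}(a) and (c) now give
\begin{equation}\label{eq:smallk}
D_k=L+O_p(\ln(k+1)).
\end{equation}

Bhamidi and van der Hofstad \cite[Section~4.4 of the arXiv version]{BH} prove the following for exponential weights of mean $n$ on $K_n$. For a fixed number of vertices, the distances minus $\ln n$ converge jointly in law to $(\Lambda_x+\Lambda_y-\Lambda_{xy})_{x<y}$, with independent standard Gumbel variables. The quantile coupling changes distances of order $L$ by $o(1)$, so the same holds in $H_0$. Also $(a_i)$ and $(b_j)$ converge to Poisson processes, independently of these distances. Thus every finite corner of our matrix, minus $L$, converges to the corresponding corner of the limit matrix, which almost surely has no ties. For fixed $k$ the indices used are tight, and the first assertion follows.

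For the second, put $\sigma^2=k(1-k/n)$. The variables $a_k$ and $b_k$ are independent, and by the classical limit theorem for order statistics $(a_k-k)/\sigma$ and $(b_k-k)/\sigma$ are asymptotically standard normal. It remains to see that $nX_k-a_k-b_k-L=o_p(\sigma)$. For $k\le L^2$ this is \eqref{eq:smallk}. By Theorem~\ref{Tmain}, the left side is $o_p(L)$ for $L^2<k\le\sqrt n$, and it is $o_p(L^2)$ for larger $k$, where $\sigma=\Omega(L^2)$.
\end{proof}

\section{Poisson multigraph model}\label{Spois}

We prove Theorem~\ref{Tpois}. After scaling, each pair of vertices carries a Poisson process of rate $1/n$. The weights $(a_i)$ and $(b_j)$ of the edges from $s$ and $t$ to $V$ form Poisson processes of rate $N/n$.

\subsection{Large \texorpdfstring{$k$}{k}}
Fix a small $\eps>0$. We claim that for some $c>0$, uniformly for $k\ge n^{0.6}$,
\begin{equation}\label{eq:poisup}
\Prob\bigl(nX_k>(2+6\eps)k\bigr)=O(e^{-ck}).
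\end{equation}
Put $m=\lceil\delta\min\{k,n\}\rceil$, with $\delta$ small in terms of $\eps$. The following hold with probability $1-O(e^{-ck})$.
\begin{enumerate}[(1)]
\item There are at least $(1+\eps)k$ edges of weight at most $(1+2\eps)k$ from $s$ to $V$, and no $m$ vertices receive more than $\eps k$ of them. The same holds at $t$.
\item Any two disjoint $m$-subsets of $V$ are joined by at least $kn^{0.1}$ edges with weights in $[\eps k,2\eps k]$.
\end{enumerate}
Indeed, the first part of (1) is a Poisson tail bound, and the second part fails with probability at most $(en/m)^m(2em/(\eps n))^{\eps k}$. In (2) each count is Poisson with mean $\eps km^2/n=\Omega(kn^{0.2})$, and there are at most $e^{2kL}$ pairs of sets.

Suppose that fewer than $k$ of the successive paths cost at most $(2+6\eps)k$, and delete those that do. By (1), each terminal still has edges of weight at most $(1+2\eps)k$ to $m$ vertices. At most $3k/\eps$ edges of weight at least $\eps k$ have been deleted. So either the two sets of $m$ vertices meet, or by (2) an edge of weight at most $2\eps k$ still joins them. A path of cost at most $(2+6\eps)k$ remains, a contradiction. This proves \eqref{eq:poisup}, and the probabilities sum to $o(1)$ over $k$.

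The lower bound follows the running-total argument of \cite{GMS}. W.h.p., for all $k\ge n^{0.6}$, we have $a_k,b_k\ge(1-\eps)k$, and at most $\eps k$ edges $st$ have weight at most $3k$. So for $k\ge n^{0.7}$, at least $(1-\eps)k$ of the first $k$ paths use two terminal edges, and
\[
n(X_1+\dots+X_k)\ge(1-O(\eps))k^2 .
\]
With $k_0=\lfloor(1-\sqrt\eps)k\rfloor$, the upper bounds give $n(X_1+\dots+X_{k_0})\le(1+O(\eps))k_0^2$. Subtracting and using monotonicity, $nX_k\ge(2-O(\sqrt\eps))k$ for all $k\ge n^{0.7}$.

\subsection{Small \texorpdfstring{$k$}{k}}
Let $k\le n^{0.7}$, and let $Y_l$ be the successive costs in the multigraph without the edges $st$. Form a reduced graph by keeping the first $k^*=\lceil3n^{0.7}\rceil$ terminal edges on each side and the lightest edge of each inner pair. With probability $1-O(n^{-4})$, each vertex of $V$ has at most $20$ terminal edges, $a_{k^*}>a_k+L^2$ and $b_{k^*}>b_k+L^2$. The inner weights are exponential, so Lemma~\ref{Ldiam} gives $\diam H_k\le CL$ in the reduced graph, with the same failure probability.

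By Lemma~\ref{Ltyp}(b), the first $k$ paths of the reduced graph use at most $kL^3$ inner pairs. Given the reduced graph, each of these pairs has a second edge of weight at most $L^2$ with probability at most $L^2/n$. Suppose that none does. Then, by induction on the steps, restoring the discarded edges changes no inner distance, and a discarded terminal edge is always worse than a free one of index at most $k$. So the first $k$ paths are unchanged. By Lemma~\ref{Ldet}, whose proof needs only $k$ terminal edges on each side,
\begin{equation}\label{eq:poissmall}
\Prob\bigl(|Y_l-a_l-b_l|\le CL\text{ for all }l\le k\bigr)=1-O(kL^5/n).
\end{equation}

W.h.p.\ no edge $st$ has weight at most $3n^{0.7}$. So \eqref{eq:poissmall} gives $nX_l\sim2l$ uniformly for $L^2\le l\le n^{0.7}$. For $l\le L^2$, w.h.p.\ only the first $J$ terminal edges on each side are used, and these have distinct endpoints. Every edge used is then the lightest of its pair, so by stability the paths are those of the exponential model on $K_n$. In that model \cite[Theorem~1.2]{GMS} gives $nX_l/(2l+L)\pto1$ uniformly for $l\le L^2$. This completes the first assertion of Theorem~\ref{Tpois}.

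\subsection{Expectation}
It suffices to show that $nX_k/(2k+L)$ is uniformly integrable along every sequence $k=k(n)$. By \eqref{eq:poisup} and monotonicity,
\[
\Prob(nX_k>3k')=O(e^{-ck'})\qquad\text{for all integers }k'\ge\max\{k,n^{0.6}\}.
\]
This settles the case $k\ge n^{0.7}$. For smaller $k$, \eqref{eq:poissmall} gives $nX_k\le Y_k\le a_k+b_k+CL$ outside an event of probability $O(kL^5/n)$, and $(a_k+b_k)/k$ has bounded second moment. By the last display, the exceptional event contributes $O(n^{0.7}\cdot kL^5/n)+o(1)=o(k)$ to $n\E X_k$. This proves Theorem~\ref{Tpois}.\qed

\end{document}
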